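\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aring}{\mathring{A}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[An elementary convergence proof for the Willmore flow of tori]
{An Elementary Convergence Proof for the Willmore Flow of Tori of Revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dall'Acqua, M\"uller, Sch\"atzle and Spener proved that the Willmore flow
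deforms every torus of revolution of energy at most $8\pi$ into a rescaled and
translated Clifford torus. We give a short proof of this theorem which takes
from the theory of the flow only short-time existence and uniqueness. It needs
no blow-up analysis, no {\L}ojasiewicz--Simon theorem and no classification of
elastica. The main tool is a gradient inequality for the profile curve, which
we obtain by integrating a linear first order ODE. The proof also shows that
the flow converges exponentially fast and without reparametrization.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Willmore energy} of a closed oriented immersed surface
$f\colon\Sigma\to\R^3$ is
\[
 \W(f)=\frac14\int_\Sigma H^2\diff\mu ,
\]
where $H$ is the sum of the principal curvatures with respect to a unit normal
$\vec N$ and $\mu$ is the area measure. The \emph{Willmore flow} is the equation
\begin{equation}\label{eq:flow}
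 \partial_t f=-V\vec N,\qquad V:=\Delta H+|\Aring|^2H,
\end{equation}
with $\Aring$ the trace-free part of the second fundamental form. Kuwert and
Sch\"atzle developed a blow-up theory for \eqref{eq:flow} in \cite{KS01,KS02}
and used it in \cite{KS04} to show that spheres of energy at most $8\pi$ become
round. Dall'Acqua, M\"uller, Sch\"atzle and Spener \cite{DMSS24} found the
counterpart of this result for the following class of tori.

\begin{definition}
Let $\Sph^1=\R/\Z$ and $\Hyp=\R\times(0,\infty)$. For a smooth immersed curve
$\gamma=(x,y)\colon\Sph^1\to\Hyp$, the \emph{torus of revolution} with
\emph{profile curve} $\gamma$ is the immersion
\[
 F_\gamma\colon\Sph^1\times\Sph^1\to\R^3,\qquad
 F_\gamma(u,v)=\big(x(u),\,y(u)\cos 2\pi v,\,y(u)\sin 2\pi v\big).
\]
We call $\gamma$ a \emph{Clifford circle} if it runs once around a Euclidean
circle of radius $\lambda$ and center $(x_0,\sqrt2\lambda)$ for some $\lambda>0$
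and $x_0\in\R$.
\end{definition}

The Clifford torus corresponds to $\lambda=1/\sqrt2$ and $x_0=0$. The other
Clifford circles generate its images under dilations and translations in the
direction $(1,0,0)$. We prove \cite[Theorem 1.3]{DMSS24} in the following
slightly stronger form.

\begin{theorem}\label{thm:main}
Let $f_0$ be a torus of revolution with $\W(f_0)\le 8\pi$, and let
$(f(t))_{t\in[0,T)}$ be the maximal Willmore flow starting at $f_0$. Then
$T=\infty$, and there are a Clifford circle $\gamma_\infty$ and constants
$c,C_m>0$ such that
\[
 \|f(t)-F_{\gamma_\infty}\|_{C^m(\Sph^1\times\Sph^1)}\le C_me^{-ct}
 \qquad\text{for all } t\ge0,\ m\ge0 .
\]
\end{theorem}

In \cite{DMSS24} convergence means that, after reparametrization, $f(t)$ is a
normal graph over the limit whose height tends to zero smoothly. This follows
from Theorem \ref{thm:main} by nearest point projection onto the embedded torus
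$F_{\gamma_\infty}$. That article also shows that $8\pi$ is optimal and gives a
convergence criterion at higher energies. We neither use nor reprove these two
results.

We know of two earlier proofs. The original one combines the blow-up theory of
\cite{KS01,KS02} with the results of Chill, Fa\v{s}angov\'a and Sch\"atzle
\cite{CFS09}, which rest on a {\L}ojasiewicz--Simon inequality. The threshold
$8\pi$ enters through two theorems of M\"uller and Spener \cite{MS20}: a bound
for the hyperbolic length of the profile curve and a gap theorem for critical
points. Both depend on the classification of hyperbolic elastica by elliptic
functions, which goes back to Langer and Singer \cite{LS84b}. A second proof,
due to Dall'Acqua, M\"uller, Rupp and Schlierf \cite{DMRS25}, works with the
profile curve alone. Their method consists of weighted curvature estimates, a
lifespan bound, an iterative blow-up scheme and again a {\L}ojasiewicz--Simon
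inequality.

The reason for the blow-ups is that $\W$ is scale invariant, so that the torus
might a priori shrink to a point or grow without bound. We exclude this before
estimating any derivative of the curvature. First we bound the hyperbolic length
by differentiating a distance function twice (Lemma \ref{lem:length}). Then we
prove the scale invariant inequality
\begin{equation}\label{eq:intro}
 |\W(f)-2\pi^2|^{1/2}\le C\,\mu(\Sigma)\,\|V\|_{L^2(\mu)}
\end{equation}
for \emph{all} tori of revolution with energy at most $8\pi$ and bounded
hyperbolic length, whether or not they are close to a critical point. The gap
theorem comes out of the same argument. By \eqref{eq:intro}, the logarithm of
the area has finite total variation along the flow. With the scale under
control, one unweighted energy estimate for plane curves finishes the proof.

Several ingredients are borrowed. The passage to the hyperbolic plane is from
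\cite{BG86,LS84a}. The embeddedness in Lemma \ref{lem:length} is known, see
\cite{LY82} and Schlierf's version for open curves \cite{Sch24}. Our lower bound
for the second derivative of the distance is an analogue of a bound for the
function $-\log y$ used in \cite{EG19,Sch24}. For critical curves, the identity
\eqref{eq:ode} below is the classical force balance of Euler's elastica, and it
contains the first integral used in \cite{LS84b}. Integrating a gradient
inequality along a trajectory is the idea of {\L}ojasiewicz, see \cite{Sim83}.
The energy estimate follows Dziuk, Kuwert and Sch\"atzle \cite{DKS02}, whose
method was adapted to surfaces of revolution, with the same count of weights, in
\cite{Sch24}. What appears to be new is the direct proof of the length bound,
the global inequality \eqref{eq:intro}, and its use to fix the scale.

Section \ref{sec:prelim} contains the inequalities for a single curve or torus.
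In Section \ref{sec:flow} we apply them to the flow and prove Theorem
\ref{thm:main}. The energy estimate is carried out in the appendix.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Notation}

We give $\Hyp$ the hyperbolic metric $y^{-2}(\mathrm{d}x^2+\mathrm{d}y^2)$. Let
$\gamma=(x,y)$ be a closed immersed $C^2$ curve in $\Hyp$. We write $s$, $L$,
$\kappa$ for its hyperbolic arc length, length and signed curvature, and
$\sigma$, $\ell$, $k$ for the Euclidean ones. A prime stands for $\partial_s$.
Let $\theta$ be the angle from $(1,0)$ to the tangent, and let
$\nu=(-\sin\theta,\cos\theta)$. Then $\diff\sigma=y\diff s$,
$k=\partial_\sigma\theta$ and
\begin{equation}\label{eq:frenet}
 x'=y\cos\theta,\qquad y'=y\sin\theta,\qquad \theta'=\kappa-\cos\theta .
\end{equation}
Since $\theta'\cos\theta$ has integral zero, the \emph{elastic energy} satisfies
\begin{equation}\label{eq:energy}
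 \E(\gamma):=\int\kappa^2\diff s=\int(\theta'^2+\cos^2\theta)\diff s
 =\int(\theta'-\cos\theta)^2\diff s .
\end{equation}
If $\gamma$ is embedded and runs counterclockwise around a region $\Omega$, then
Hopf's Umlaufsatz and Green's formula give
\begin{equation}\label{eq:GB}
 \int\theta'\diff s=2\pi,\qquad
 \int\kappa\diff s=2\pi+\int_\Omega\frac{\diff x\diff y}{y^2}>2\pi .
\end{equation}
In particular $4\pi^2\le L\,\E(\gamma)$ for embedded curves, by
\eqref{eq:energy} and the Cauchy--Schwarz inequality.

If a smooth curve is varied with hyperbolic normal speed $\psi$, then $\kappa$
and $\diff s$ change at the rates $\psi''+(\kappa^2-1)\psi$ and
$-\kappa\psi\diff s$. Hence the first variation of $\E$ is $\int G\psi\diff s$,
where
\[
 G:=2\kappa''+\kappa^3-2\kappa .
 \qquad\text{We set}\quad \Gr(\gamma):=\int|G|\diff s .
\]
The numbers $L$, $\E$ and $\Gr$ do not change under dilations, horizontal
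translations or reversal of the orientation.

\subsection{Curves in the hyperbolic plane}

We begin with an explicit version of the length bound of \cite{MS20}.

\begin{lemma}[Length bound]\label{lem:length}
Let $\gamma$ be a closed immersed $C^2$ curve in $\Hyp$.
\begin{enumerate}
\item If $\E(\gamma)\le16$, then $\gamma$ is embedded and $L\ge\pi^2/4$.
\item If $\E(\gamma)\le16-\delta$ with $\delta>0$, then $L\le 6144\,\delta^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $s_0$ and let $r(s)$ be the hyperbolic distance from $\gamma(s_0)$ to
$\gamma(s)$. Let $\bar s\le s_0+L$ be the first zero of $r$ after $s_0$. In
normal coordinates at $\gamma(s_0)$ one sees that $r'\to1$ as $s\downarrow s_0$
and $r'\to-1$ as $s\uparrow\bar s$. On $(s_0,\bar s)$ let $w$ be the normal
component along $\gamma$ of the unit radial vector field, so that
$w^2=1-r'^2$. Distance circles in $\Hyp$ have curvature $\coth r$, and therefore
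$r''=w^2\coth r+\kappa w$. This implies
\begin{equation}\label{eq:dist}
 r''\ge-\tfrac14\kappa^2\tanh r
 \qquad\text{and}\qquad
 r''\ge\tfrac12(w^2-\kappa^2).
\end{equation}
Integrating the first inequality and using $\tanh r<1$, we get
$\int_{s_0}^{\bar s}\kappa^2\diff s>8$. A double point would produce two such
loops with disjoint parameter intervals, and thus $\E(\gamma)>16$. So $\gamma$ is
embedded, and $L\ge4\pi^2/16$.

(2) Now $\bar s=s_0+L$ for every choice of $s_0$. Integrating \eqref{eq:dist}
gives $\int w^2\diff s\le\E(\gamma)-4\le12$ and
\begin{equation}\label{eq:twosided}
 1-\frac14\int_{s_0}^{s}\kappa^2\ \le\ r'(s)\ \le\
 -1+\frac14\int_s^{s_0+L}\kappa^2\qquad(s_0<s<s_0+L).
\end{equation}
Let $J$ be an arc with $\int_J\kappa^2\diff s\le\delta/2$. Choose $s_0$ so that
it divides the complementary arc into two parts of equal energy. For $s$ in the
interior of $J$, both integrals in \eqref{eq:twosided} are then at most
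$\frac12(\E(\gamma)+\delta/2)\le8-\delta/4$. Hence $|r'|\le1-\delta/16$ and
$w^2\ge\delta/16$ there, so $J$ has length at most $192/\delta$. The curve can be
cut into $\lceil2\E(\gamma)/\delta\rceil\le32/\delta$ such arcs.
\end{proof}

For $M>0$ let $\K_M$ be the set of smooth closed immersed curves in $\Hyp$ with
\[
 \E(\gamma)\le16\qquad\text{and}\qquad L\le M .
\]
In the rest of this section $C$ denotes constants that depend only on $M$. The
next estimate is the heart of the paper.

\begin{prop}[A quantitative gap theorem]\label{prop:gap}
Every $\gamma\in\K_M$ satisfies
\[
 \|\kappa^2-2\|_\infty+\|\kappa'\|_\infty\le C\,\Gr(\gamma).
\]
\end{prop}

\begin{proof}
All curves in $\K_M$ are embedded, and we orient them counterclockwise.

\textbf{Step 1. A linear equation.} Put
\[
 z:=\kappa^2-2+2i\kappa',\qquad \phi(s):=\int_0^s\kappa .
\]
We have to show that $\|z\|_\infty\le C\Gr$. Differentiation gives
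\begin{equation}\label{eq:ode}
 z'+i\kappa z=iG,\qquad\text{that is,}\qquad (e^{i\phi}z)'=ie^{i\phi}G .
\end{equation}
Consequently
\begin{equation}\label{eq:duhamel}
 |z(s)-e^{-i\phi(s)}z(0)|\le\Gr\qquad(0\le s\le L).
\end{equation}
By \eqref{eq:GB} we have $\phi(L)>2\pi$, so $e^{-i\phi(s)}z(0)=-|z(0)|$ for some
$s\in[0,L]$. Using also $\operatorname{Re}z\ge-2$ and $z(L)=z(0)$, we read off
from \eqref{eq:duhamel} that
\begin{equation}\label{eq:three}
 \|z\|_\infty\le|z(0)|+\Gr,\qquad |z(0)|\le2+\Gr,\qquad
 |1-e^{-i\phi(L)}|\,|z(0)|\le\Gr .
\end{equation}

\textbf{Step 2. A limit curve.} Suppose that there are $\gamma_j\in\K_M$ with
$\|z_j\|_\infty>j\,\Gr(\gamma_j)$ for all $j\ge1$. Then
$|z_j(0)|>(j-1)\Gr(\gamma_j)$, and \eqref{eq:three} shows that
\[
 \Gr(\gamma_j)\to0,\qquad e^{-i\phi_j(L_j)}\to1,\qquad
 \limsup_{j\to\infty}\|z_j\|_\infty\le2 .
\]
Parametrize $\gamma_j$ on $\R$ by hyperbolic arc length, and translate and dilate
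it so that $\gamma_j(0)=(0,1)$. Since $\kappa_j$ and $\kappa_j'$ are uniformly
bounded and $\pi^2/4\le L_j\le M$, the $\gamma_j$ are bounded in $C^3$ by
\eqref{eq:frenet} and stay in a compact subset of $\Hyp$. Along a subsequence,
$L_j\to L>0$, $z_j(0)\to Re^{i\alpha}$ with $0\le R\le2$, and $\gamma_j$
converges in $C^2_{\mathrm{loc}}$ to an $L$-periodic curve $\gamma$ of unit speed
with $\E(\gamma)\le16$.

By Lemma \ref{lem:length}, $\gamma$ is embedded. Its total curvature
$\phi(L)=\lim\phi_j(L_j)$ is a positive multiple of $2\pi$, so \eqref{eq:GB}
forces $\phi(L)\ge4\pi$. Taking real parts in \eqref{eq:duhamel} and passing to
the limit, we find
\begin{equation}\label{eq:pendulum}
 \phi'^2=\kappa^2=2+R\cos(\phi-\alpha)\qquad\text{on }[0,L].
\end{equation}

\textbf{Step 3. The limit has too much energy.} First, $R<2$. Indeed, $\phi$
attains a value $\beta\in\alpha+\pi+2\pi\Z$. If $R=2$, then \eqref{eq:pendulum}
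gives $|\phi'|=2|\sin\frac{\phi-\beta}{2}|\le|\phi-\beta|$, and $\phi$ would be
constant by Gronwall's lemma. Next, the function
\[
 I(\rho):=\int_0^{2\pi}\sqrt{2+\rho\cos\tau}\diff\tau
\]
is strictly concave on $[-2,2]$ and $I(\pm2)=8$. Thus $I(R)>8$, and
\[
 \E(\gamma)\ge\int_0^L|\kappa|\,\phi'\diff s
 =\int_0^{\phi(L)}\sqrt{2+R\cos(\tau-\alpha)}\diff\tau\ge2I(R)>16 .
\]
This is a contradiction.
\end{proof}

\begin{cor}\label{cor:grad}
Every $\gamma\in\K_M$ satisfies $|\E(\gamma)-4\pi|\le C\,\Gr(\gamma)^2$. If
$\Gr(\gamma)=0$, then $\gamma$ is a Clifford circle.
\end{cor}

\begin{proof}
As $|\E(\gamma)-4\pi|\le16$, we may assume that $\Gr$ is small in terms of $M$.
Orient $\gamma$ counterclockwise. By Proposition \ref{prop:gap}, $\kappa$ has no
zero. It is therefore positive by \eqref{eq:GB}, and
$|\kappa-\sqrt2|+|\kappa'|\le C\Gr$. In particular
$\theta'=\kappa-\cos\theta\ge\frac14$. By \eqref{eq:GB} we can use
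$\theta\in\R/2\pi\Z$ as the parameter of $\gamma$, and in this parameter
$\|\kappa-\sqrt2\|_{C^1}\le C\Gr$. After a translation and a dilation,
$\gamma(0)=(0,\sqrt2-1)$. Then \eqref{eq:frenet} gives
\[
 y(\theta)=(\sqrt2-1)\exp\int_0^\theta\frac{\sin\tau\diff\tau}{\kappa(\tau)-\cos\tau},
 \qquad
 x(\theta)=\int_0^\theta\frac{y(\tau)\cos\tau\diff\tau}{\kappa(\tau)-\cos\tau}.
\]
With $\sqrt2$ in place of $\kappa$, these formulas produce the Clifford circle
$\gamma_*(\theta)=(\sin\theta,\sqrt2-\cos\theta)$. Hence
\[
 \|\gamma-\gamma_*\|_{C^2(\R/2\pi\Z)}\le C\Gr ,
\]
which proves the second claim. The curve $\gamma_*$ has curvature $\sqrt2$. So it
is a critical point of $\E$, with
$\E(\gamma_*)=\int_0^{2\pi}2(\sqrt2-\cos\theta)^{-1}\diff\theta=4\pi$. The
integrand of $\E$ is a smooth function of the curve and its first two
derivatives. Taylor's formula at $\gamma_*$ now yields
$|\E(\gamma)-4\pi|\le C\|\gamma-\gamma_*\|_{C^2}^2\le C\Gr^2$.
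\end{proof}

\subsection{Tori of revolution in $\R^3$}

The metric of $F_\gamma$ is $y^2(\mathrm{d}s^2+4\pi^2\mathrm{d}v^2)$. Thus
$\diff\mu=2\pi y^2\diff s\diff v$, and $\Delta=y^{-2}\partial_s^2$ on functions
of $s$. For the normal $\vec N$ obtained by rotating $\nu$, the principal
curvatures are $k=\theta'/y$ and $-\cos\theta/y$. It follows that
\begin{equation}\label{eq:H}
 H=k-\frac{\cos\theta}{y}=\frac{\kappa-2\cos\theta}{y},\qquad
 |\Aring|^2=\frac12\Big(k+\frac{\cos\theta}{y}\Big)^2=\frac{\kappa^2}{2y^2}.
\end{equation}
From \eqref{eq:frenet} we get $yH'=\kappa'+\kappa\sin\theta$ and
$yH''=\kappa''+\kappa^2\cos\theta-\kappa$. Together with \eqref{eq:energy} this
gives the well-known relations
\begin{equation}\label{eq:dictionary}
 \W(F_\gamma)=\frac\pi2\,\E(\gamma),\qquad V=\frac{G}{2y^3}.
\end{equation}
We denote the area of $F_\gamma$ by $a$ and the $L^2(\mu)$-norm of $V$ by $D$, so
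that
\[
 a=2\pi\int y^2\diff s,\qquad D^2=\frac\pi2\int\frac{G^2}{y^4}\diff s .
\]

\begin{prop}[Global gradient inequality]\label{prop:grad}
Every $\gamma\in\K_M$ satisfies
\begin{gather}
 C^{-1}\sqrt a\le y\le C\sqrt a,\qquad C^{-1}\sqrt a\le\ell\le C\sqrt a,
 \label{eq:scale}\\
 |\W(F_\gamma)-2\pi^2|^{1/2}\le C\,aD .\label{eq:grad}
\end{gather}
\end{prop}

\begin{proof}
Since $|(\log y)'|\le1$, we have $\max y\le e^M\min y$. Now \eqref{eq:scale}
follows from $\pi^2/4\le L\le M$, the formula for $a$, and $\ell=\int y\diff s$.
By the Cauchy--Schwarz inequality,
$\Gr^2\le\int y^4\diff s\int G^2y^{-4}\diff s\le Ca^2D^2$. So \eqref{eq:grad}
follows from Corollary \ref{cor:grad} and \eqref{eq:dictionary}.
\end{proof}

\section{The Willmore flow of tori of revolution}\label{sec:flow}

The one result on the flow that we quote is local well-posedness
\cite[Proposition 1.1]{KS02}: \emph{every smooth immersion of a closed surface is
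the initial value of a unique smooth solution of \eqref{eq:flow} on a maximal
interval $[0,T)$, $0<T\le\infty$.} From now on $f$ is the flow in Theorem
\ref{thm:main}. Positive constants $c,C,C_m$ may depend on $f_0$, but not on $t$.
A dot stands for the time derivative.

\subsection{Dimension reduction}

\begin{lemma}\label{lem:sym}
There is a smooth family of immersed curves $\gamma(t)\colon\Sph^1\to\Hyp$ with
$f(t)=F_{\gamma(t)}$ for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
Let $R_\omega$ be the rotation by $2\pi\omega$ about the first axis and let
$S=\operatorname{diag}(1,1,-1)$. Equation \eqref{eq:flow} does not depend on the
choice of $\vec N$, and it is invariant under isometries and reparametrizations.
By uniqueness, the identities
\[
 f(u,v+\omega)=R_\omega f(u,v),\qquad f(u,-v)=Sf(u,v)
\]
pass from $t=0$ to all $t<T$. The second one shows that $f(u,0)=(x(u),y(u),0)$,
and the first one that $f(u,v)=R_v(x(u),y(u),0)$. As $f(t)$ is an immersion,
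$(x,y)$ is immersed and $y$ never vanishes. By continuity in $t$, $y$ stays
positive.
\end{proof}

The profile curves move by $\partial_t\gamma=-V\nu$. Differentiating this in $u$
gives $\partial_t\theta=-\partial_\sigma V$ and
\begin{equation}\label{eq:evol}
 \partial_t\log|\partial_u\gamma|=kV,\qquad
 \partial_t\partial_\sigma=\partial_\sigma\partial_t-kV\partial_\sigma,\qquad
 \partial_tk=-\partial_\sigma^2V-k^2V .
\end{equation}
The hyperbolic normal speed is $-V/y$. So \eqref{eq:dictionary} and the first
variations of $\E$ and of the area give
\begin{equation}\label{eq:dissip}
 \dot\W=-\tfrac12D^2,\qquad
 |\dot a|=\Big|\int HV\diff\mu\Big|\le2\sqrt{\W}\,D .
\end{equation}

\subsection{Control of the scale}

\begin{lemma}\label{lem:scale}
There is $M>0$ such that, for all $t\in[0,T)$,
\begin{equation}\label{eq:bounds}
 \gamma(t)\in\K_M,\qquad c\le y\le C,\qquad c\le\ell\le C .
\end{equation}
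Moreover $\int_0^TD^{1/2}\diff t<\infty$. If $T=\infty$, then
$\int_t^\infty D^{1/2}\le Ce^{-ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The hyperbolic length.} By \eqref{eq:dictionary} and
\eqref{eq:dissip}, $\E(\gamma(t))$ is nonincreasing and at most $16$. If
$\W(f_0)=8\pi$, then $D(0)>0$ by \eqref{eq:grad}, applied with $M$ the length of
$\gamma(0)$. So in every case $\E(\gamma(t_0))<16$ for a fixed $t_0\in(0,T)$. The
hyperbolic length is bounded on $[t_0,T)$ by Lemma \ref{lem:length}, and on
$[0,t_0]$ by continuity. This provides $M$.

\textbf{Step 2. The area.} Let $q(t):=\W(f(t))-2\pi^2$. Wherever $q\ne0$, we
have $1/a\le CD|q|^{-1/2}$ by \eqref{eq:grad}, and \eqref{eq:dissip} gives
\[
 \Big|\frac{\mathrm{d}}{\mathrm{d}t}\log a\Big|\le C\,\frac Da
 \le C\,\frac{D^2}{|q|^{1/2}}\le C\,\frac{-\dot q}{|q|^{1/2}} .
\]
Since $q$ is nonincreasing, each of the sets $\{q>0\}$, $\{q=0\}$, $\{q<0\}$ is a
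possibly empty interval. In the interior of the second one, $D=0$ and $a$ is
constant. Therefore
\[
 |\log a(t)-\log a(0)|\le C\int_{-2\pi^2}^{8\pi}|\xi|^{-1/2}\diff\xi<\infty ,
\]
and \eqref{eq:bounds} follows from \eqref{eq:scale}.

\textbf{Step 3. The speed.} By \eqref{eq:dissip}, $\int_0^TD^2\diff t\le16\pi$.
If $T<\infty$, H\"older's inequality finishes the proof. Let $T=\infty$. As $a$
is bounded, \eqref{eq:grad} and \eqref{eq:dissip} give $\dot q\le-c|q|$. If $q$
ever became negative it would tend to $-\infty$, although $\W\ge0$. Hence
$0\le q(t)\le q(0)e^{-ct}$, and
\[
 \int_t^{t+1}D^{1/2}\le\Big(\int_t^{t+1}D^2\Big)^{1/4}\le(2q(t))^{1/4}
 \le Ce^{-ct/4}.
\]
It remains to sum over $t,t+1,t+2,\dots$.
\end{proof}

Under the bounds \eqref{eq:bounds} the flow behaves like the elastic flow of
plane curves, and the usual energy estimate applies.

\begin{lemma}[Curvature bounds, proof in Appendix \ref{app:curv}]\label{lem:curv}
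For every $m\ge0$ we have $|\partial_\sigma^mk|\le C_m$ and
$|\partial_\sigma^mV|\le C_mD^{1/2}$ on $[0,T)\times\Sph^1$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $\eta:=\log|\partial_u\gamma|$. We show by induction on $m\ge0$ that
$\partial_u^m\eta$ is bounded on $[0,T)\times\Sph^1$. Suppose this is known for
all orders below $m$. Since $\partial_u=e^\eta\partial_\sigma$, every smooth
function $h$ then satisfies
\begin{equation}\label{eq:convert}
 |\partial_u^mh|\le C_m\sum_{j=0}^m|\partial_\sigma^jh| .
\end{equation}
Take $h=kV=\partial_t\eta$. Lemma \ref{lem:curv} gives
$|\partial_t\partial_u^m\eta|\le C_mD^{1/2}$, which is integrable over $[0,T)$ by
Lemma \ref{lem:scale}. This completes the induction, and \eqref{eq:convert} holds
for all $m$.

Now apply \eqref{eq:convert} to $V\nu=-\partial_t\gamma$. All
$\partial_\sigma^j\nu$ are bounded because $\partial_\sigma\theta=k$, so
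$\|\partial_t\gamma\|_{C^m(\Sph^1)}\le C_mD^{1/2}$. Hence $\gamma(t)$ converges
in every $C^m$ to a smooth curve $\gamma_T$ as $t\to T$, and
\begin{equation}\label{eq:rate}
 \|\gamma(t)-\gamma_T\|_{C^m(\Sph^1)}\le C_m\int_t^TD^{1/2}.
\end{equation}
The bound on $\eta$ and \eqref{eq:bounds} show that $\gamma_T$ is immersed, lies
in $\Hyp$ and belongs to $\K_M$.

If $T$ were finite, we could continue $f$ by the Willmore flow starting at
$F_{\gamma_T}$. The continuation is smooth across $T$, since \eqref{eq:flow}
expresses all time derivatives through space derivatives. This contradicts
maximality, so $T=\infty$. Finally, $D(t)$ converges to the value of $D$ at
$\gamma_\infty$, and this value is zero because $D^{1/2}$ is integrable. Thus
$\Gr(\gamma_\infty)=0$, and $\gamma_\infty$ is a Clifford circle by Corollary
\ref{cor:grad}. As $F_\gamma$ is linear in $\gamma$, the exponential estimate
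follows from \eqref{eq:rate} and Lemma \ref{lem:scale}.
\end{proof}

\appendix

\section{On the curvature bounds}\label{app:curv}

Let $\|\cdot\|$ be the norm of $L^2(\mathrm{d}\sigma)$. A smooth function $h$ on
a closed curve of Euclidean length $\ell$ satisfies, for $n\ge1$ and
$0\le j\le n$,
\begin{equation}\label{eq:interp}
 \|\partial_\sigma^jh\|\le\|h\|^{1-j/n}\|\partial_\sigma^nh\|^{j/n},\qquad
 \|h\|_\infty^2\le\ell^{-1}\|h\|^2+2\|h\|\,\|\partial_\sigma h\| .
\end{equation}
The first is H\"older's inequality for the Fourier coefficients. The second
follows by integrating $\partial_\sigma(h^2)$ from a minimum point of $h^2$.

\begin{proof}[Proof of Lemma \ref{lem:curv}]
\textbf{Step 1. Evolution equations.} Write $k_j:=\partial_\sigma^jk$. A
\emph{monomial} is an expression $b(\theta,y)\,k_{j_1}\cdots k_{j_p}$, where
$p\ge0$ and $b$ is a fixed smooth function on $\R/2\pi\Z\times(0,\infty)$. By
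\eqref{eq:bounds}, such a coefficient is bounded along the flow. The
\emph{weight} of the monomial is $\sum_{i}(j_i+\frac12)$, and $P_d$ denotes any
finite sum of monomials of weight at most $d$. Weights add under multiplication.
Since $\partial_\sigma\theta=k$ and $\partial_\sigma y=\sin\theta$, we also have
$\partial_\sigma P_d=P_{d+1}$. By \eqref{eq:H},
\[
 V=\partial_\sigma^2H+\frac{\sin\theta}{y}\,\partial_\sigma H+|\Aring|^2H
 =k_2+P_{3/2}.
\]
In particular $kV=P_3$. By \eqref{eq:evol} and induction on $m$ we obtain
$\partial_tk_m=-k_{m+4}+P_{m+7/2}$. Using
$\partial_t(\mathrm{d}\sigma)=kV\diff\sigma$ and integrating by parts twice, we
arrive at
\begin{equation}\label{eq:enest}
 \frac{\mathrm{d}}{\mathrm{d}t}\|k_m\|^2+\|k_m\|^2+2\|k_{m+2}\|^2
 =\int k_m\,P_{m+7/2}\diff\sigma .
\end{equation}

\textbf{Step 2. Interpolation.} The only monomials in $P_{m+7/2}$ that contain
some $k_j$ with $j>m+2$ are those of the form $b\,k_{m+3}$. For these we write
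$\int b\,k_mk_{m+3}\diff\sigma=-\int\partial_\sigma(b\,k_m)\,k_{m+2}\diff\sigma$.
The right side of \eqref{eq:enest} is then a sum of integrals of monomials of
weight at most $2m+4$, with $p\ge1$ and all $j_i\le m+2$. The factor $k_{m+2}$
occurs at most once in each of them, because $k_{m+2}^2$ has weight $2m+5$.

By \eqref{eq:energy} and \eqref{eq:bounds},
$\|k\|^2=\int\theta'^2y^{-1}\diff s\le C$. With $N:=1+\|k_{m+2}\|$, the
inequalities \eqref{eq:interp} give
\[
 \|k_j\|\le C_mN^{\frac{j}{m+2}}\quad(j\le m+2),\qquad
 \|k_j\|_\infty\le C_mN^{\frac{j+1/2}{m+2}}\quad(j\le m+1).
\]
In each monomial we estimate one factor of highest order by
$\int|k_j|\diff\sigma\le\ell^{1/2}\|k_j\|$ and all other factors in $L^\infty$.
This bounds the right side of \eqref{eq:enest} by $C_mN^{(2m+7/2)/(m+2)}$. The
exponent is less than $2$, so Young's inequality yields
\[
 \frac{\mathrm{d}}{\mathrm{d}t}\|k_m\|^2+\|k_m\|^2\le C_m .
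\]
Hence every $\|k_m\|$ is bounded on $[0,T)$, and by \eqref{eq:interp} so is every
$\|k_m\|_\infty$.

\textbf{Step 3. The speed.} All derivatives $\partial_\sigma^mV=P_{m+5/2}$ are
now bounded, and $\|V\|\le CD$ by \eqref{eq:bounds}. Therefore
\[
 \|\partial_\sigma^mV\|\le\|V\|^{1/2}\|\partial_\sigma^{2m}V\|^{1/2}\le C_mD^{1/2}
 \qquad\text{for all } m\ge0 .
\]
The second inequality in \eqref{eq:interp} turns this into the pointwise bound.
\end{proof}

\begin{thebibliography}{DMRS25}

\bibitem[BG86]{BG86}
R.~Bryant and P.~Griffiths,
\emph{Reduction for constrained variational problems and $\int\frac12k^2\,ds$},
Amer. J. Math. \textbf{108} (1986), 525--570.

\bibitem[CFS09]{CFS09}
R.~Chill, E.~Fa\v{s}angov\'a and R.~Sch\"atzle,
\emph{Willmore blowups are never compact},
Duke Math. J. \textbf{147} (2009), 345--376.

\bibitem[DMRS25]{DMRS25}
A.~Dall'Acqua, M.~M\"uller, F.~Rupp and M.~Schlierf,
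\emph{Dimension reduction for Willmore flows of tori: fixed conformal class and
analysis of singularities}, arXiv:2502.12606 (2025).

\bibitem[DMSS24]{DMSS24}
A.~Dall'Acqua, M.~M\"uller, R.~Sch\"atzle and A.~Spener,
\emph{The Willmore flow of tori of revolution},
Anal. PDE \textbf{17} (2024), 3079--3124; arXiv:2005.13500.

\bibitem[DKS02]{DKS02}
G.~Dziuk, E.~Kuwert and R.~Sch\"atzle,
\emph{Evolution of elastic curves in $\R^n$: existence and computation},
SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem[EG19]{EG19}
S.~Eichmann and H.-Ch.~Grunau,
\emph{Existence for Willmore surfaces of revolution satisfying non-symmetric
Dirichlet boundary conditions},
Adv. Calc. Var. \textbf{12} (2019), 333--361.

\bibitem[KS01]{KS01}
E.~Kuwert and R.~Sch\"atzle,
\emph{The Willmore flow with small initial energy},
J. Differential Geom. \textbf{57} (2001), 409--441.

\bibitem[KS02]{KS02}
E.~Kuwert and R.~Sch\"atzle,
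\emph{Gradient flow for the Willmore functional},
Comm. Anal. Geom. \textbf{10} (2002), 307--339.

\bibitem[KS04]{KS04}
E.~Kuwert and R.~Sch\"atzle,
\emph{Removability of point singularities of Willmore surfaces},
Ann. of Math. (2) \textbf{160} (2004), 315--357.

\bibitem[LS84a]{LS84a}
J.~Langer and D.~Singer,
\emph{Curves in the hyperbolic plane and mean curvature of tori in $3$-space},
Bull. London Math. Soc. \textbf{16} (1984), 531--534.

\bibitem[LS84b]{LS84b}
J.~Langer and D.~Singer,
\emph{The total squared curvature of closed curves},
J. Differential Geom. \textbf{20} (1984), 1--22.

\bibitem[LY82]{LY82}
P.~Li and S.-T.~Yau,
\emph{A new conformal invariant and its applications to the Willmore conjecture
and the first eigenvalue of compact surfaces},
Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[MS20]{MS20}
M.~M\"uller and A.~Spener,
\emph{On the convergence of the elastic flow in the hyperbolic plane},
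Geom. Flows \textbf{5} (2020), 40--77; arXiv:1901.03157.

\bibitem[Sch24]{Sch24}
M.~Schlierf,
\emph{On the convergence of the Willmore flow with Dirichlet boundary conditions},
Nonlinear Anal. \textbf{241} (2024); arXiv:2303.05374.

\bibitem[Sim83]{Sim83}
L.~Simon,
\emph{Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems},
Ann. of Math. (2) \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
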